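\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\lpull}{\lambda^{\mathrm{pull}}}
\newcommand{\lleft}{\lambda^{\mathrm{left}}}
\newcommand{\lright}{\lambda^{\mathrm{right}}}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\Pois}{Pois}
\DeclareMathOperator{\Var}{Var}

\title{Sharp Satisfiability Thresholds for Phylogenetic and Ordering CSPs:\\ Classification, Linear Unsatisfiability, and Scaling Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
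\maketitle

\begin{abstract}
In a phylogenetic Constraint Satisfaction Problem (CSP), $n$ variables must be arranged as the leaves of a tree so that $m$ given tuples induce allowed subtrees. Ordering CSPs are a special case. Arvanitakis, Chatziafratis, Luo, and Makarychev recently proved a sharp threshold for random \textsc{Triplet Reconstruction}, using the polynomial-time algorithm for that problem. We study random instances of every predicate, tractable or not, and obtain three results.
\begin{enumerate}
\item We determine exactly which predicates have a \emph{sharp} threshold. Every predicate has one, unless all of its instances are satisfiable or it fixes the left-to-right order of two of its arguments.
\item For every ordering CSP with a sharp threshold, and for every nontrivial unrooted phylogenetic CSP, an instance above the threshold is \emph{far} from satisfiable: every solution violates $\Omega(n)$ constraints. So satisfiability and almost-satisfiability have the same threshold.
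\item The transition takes place within $O(\sqrt n\log^4 n)$ constraints for \textsc{Betweenness}, \textsc{Non-Betweenness}, \textsc{Cyclic Ordering}, and every nontrivial unrooted phylogenetic CSP.
\end{enumerate}
As in Friedgut's theorem for $k$-SAT, the threshold density is a bounded sequence $\lambda_n$. We give its limit for AND/OR precedence constraints, but we do not prove that it converges in general.
\end{abstract}

\section{Introduction}

A random Constraint Satisfaction Problem (CSP) with $n$ variables and $m$ constraints is typically satisfiable when the density $m/n$ is small and unsatisfiable when it is large. Two questions about the change in between have shaped the area: \emph{Is the transition abrupt? Just after it, do the best assignments violate a handful of constraints, or a constant fraction of them?}

For $k$-SAT, \citet{friedgut} answered the first question. Sharp thresholds followed for graph coloring \citep{af} and for families of finite-domain CSPs \citep{cd,hm}. The second question, raised by \citet{cghs} and \citet{bgt}, was settled for $k$-SAT only this year \citep{oai,panchenko}, following the polynomial bound of \citet{carenini} on the width of the transition.

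Much less is known when a solution is a tree or a ranking. \citet{goerdt09,goerdt10} proved sharp thresholds for certain ordering constraints and bounded the threshold of \textsc{Betweenness}. \citet{aclm} located the threshold of \textsc{Triplet Reconstruction} at density about $1.2277$, and report it as the first sharp threshold for a phylogenetic CSP. Their proof follows the run of a decision algorithm, so it does not extend to $\mathsf{NP}$-complete problems. For \textsc{Quartet Reconstruction} they place the transition between $0.908$ and $2.89$. In this paper we answer the first question for all phylogenetic CSPs, and the second for the ordering and unrooted ones that have a sharp threshold.

\subsection{Phylogenetic and Ordering CSPs}

We use the framework of ordered phylogenetic CSPs \citep{cm,aclm}. A \emph{tree} is a rooted binary tree with labeled leaves, in which each internal node has a left and a right child. For a set $U$ of leaves, $T|U$ is the tree that $T$ induces on $U$. A \emph{pattern} is a tree with leaf set $[k]$.

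\begin{definition}[Phylogenetic CSP]
A \emph{predicate} of arity $k$ is a nonempty set $R$ of patterns. A \emph{constraint} is a tuple $(v_1,\dots,v_k)$ of distinct variables. A tree $T$ whose leaves are the variables satisfies the constraint if $T|\{v_1,\dots,v_k\}$, with $v_i$ renamed to $i$, belongs to $R$. For an instance $\calI$, we write $\viol(\calI)$ for the least number of constraints violated by a tree.
\end{definition}

We call $R$ an \emph{ordering} predicate if membership depends only on the left-to-right order of the leaves. Examples are \textsc{Betweenness} ($a<b<c$ or $c<b<a$), its complement \textsc{Non-Betweenness}, and \textsc{Cyclic Ordering} (a cyclic shift of $a<b<c$). We call $R$ \emph{unrooted} if membership depends only on the unrooted topology, as for the quartet $ab|cd$. In the \emph{left comb}, the left child of every internal node is a leaf. The \emph{right comb} is its mirror image.

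\begin{definition}\label{def:types}
A predicate $R$ is
\begin{itemize}
\item \emph{trivial} if it contains all $k!$ labelings of the left comb, or all those of the right comb;
\item \emph{polarized} if there are $i\ne j$ such that $i$ is to the left of $j$ in every pattern of $R$;
\item \emph{detachable} if every leaf $i$ is the left child of the root in some pattern of $R$, and the right child of the root in some pattern of $R$.
\end{itemize}
\end{definition}

A predicate that ignores the distinction between left and right is never polarized, and neither is a detachable one. All unrooted predicates are detachable, as are \textsc{Non-Betweenness} and \textsc{Cyclic Ordering}. So are all but a $2k\cdot2^{-(k-1)!}$ fraction of the sets of patterns of arity $k$.

\subsection{Our Results: Sharpness, Distance from Satisfiability, and Window}

\paragraph{Random Instances.} The instance $\calI(n,m)$ consists of $m$ independent, uniformly random constraints on $n$ variables. We omit rounding of $m$. Constants may depend on $R$, and ``w.h.p.'' means with probability $1-o(1)$ as $n\to\infty$.

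\paragraph{Which Predicates Have a Sharp Threshold.} The first result covers every predicate.

\begin{tcolorbox}
\begin{theorem}[Classification]\label{th:sharp}
Let $R$ be a predicate.
\begin{enumerate}
\item If $R$ is trivial, then every instance is satisfiable.
\item If $R$ is polarized, then for every $\lambda>0$ the instance $\calI(n,\lambda n)$ is unsatisfiable with probability at least $1-e^{-\lambda^2/2}-o(1)$.
\item Otherwise there is a sequence $\lambda_n$, bounded between two positive constants, such that for every $\epsilon>0$ the instance $\calI(n,(\lambda_n-\epsilon)n)$ is satisfiable w.h.p.\ and $\calI(n,(\lambda_n+\epsilon)n)$ is unsatisfiable w.h.p.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

In particular, every nontrivial CSP on unordered trees, rooted or not, has a sharp threshold. The proof uses a feature that finite domains lack: any leaf of a solution can be replaced by a whole subtree. Adding a satisfiable gadget on $r$ variables is therefore no worse than merging those variables into one, and a merged variable looks like an ordinary variable of somewhat higher degree.

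\paragraph{Distance from Satisfiability.} Sharpness alone leaves room for a range of densities in which instances are unsatisfiable but only $o(n)$ constraints have to be violated. The second result excludes this.

\begin{tcolorbox}
\begin{theorem}[Linear Unsatisfiability]\label{th:linear}
Let $R$ be an ordering predicate or a detachable predicate that is neither trivial nor polarized. For every $\epsilon>0$ there is $\eta>0$ such that, for all large $n$,
\[
\Pr\big[\viol(\calI(n,(\lambda_n+\epsilon)n))\ge\eta n\big]\ge1-e^{-\eta n}.
\]
\end{theorem}
\end{tcolorbox}

To prove a lower bound on $\lambda_n$, it is therefore enough to satisfy all but $o(n)$ constraints. As an application we obtain explicit thresholds for \emph{AND/OR precedence} predicates. These are the conjunctions of clauses of the form ``$x_i$ comes after at least one $x_j$ with $j\in S$''.

\begin{corollary}\label{cor:andor}
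For every AND/OR precedence predicate that is neither trivial nor polarized, $\lambda_n$ converges to the number $\lleft$ defined in~\eqref{eq:pull}.
\end{corollary}

\paragraph{Scaling Window.} The third result bounds the width of the transition. Up to the logarithms, the bound has the order $\sqrt n$ that \citet{wilson} showed to be unavoidable for $k$-SAT.

\begin{tcolorbox}
\begin{theorem}[Window]\label{th:window}
Let $R$ be \textsc{Betweenness} or any nontrivial detachable predicate. The sequence $\lambda_n$ can be chosen so that, for some constant $C$, the instance $\calI(n,m)$ is satisfiable w.h.p.\ if $m\le\lambda_nn-C\sqrt n\log^4n$, and unsatisfiable w.h.p.\ if $m\ge\lambda_nn+C\sqrt n\log^4n$.
\end{theorem}
\end{tcolorbox}

Theorems~\ref{th:linear} and~\ref{th:window} follow from one estimate. Let variables arrive one at a time. Then the probability that one extra constraint makes the instance fail $t$ steps earlier is $\widetilde O(t^{-2})$. The step from such a tail bound to linear unsatisfiability is the deletion argument of \citet{oai}, in the form given by \citet{panchenko}. For $k$-SAT the tail bound comes from the two values of a deleted variable, an idea due to \citet{carenini}. A leaf of a tree has no such pair of values. We instead show that a constraint can be satisfied by leaving any one of its variables in place and \emph{pulling} the others next to it.

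\paragraph{What Remains Open.} We do not prove that $\lambda_n$ converges in general, and we do not locate the threshold for quartets. For the predicates of Theorem~\ref{th:linear}, convergence would now follow from the existence of $\lim_n\E\viol(\calI(n,\lambda n))/n$ for all $\lambda$. Theorem~\ref{th:linear} also leaves out some rooted predicates, such as the negation of a triplet.

\paragraph{Organization.} Section~\ref{sec:sharp} proves the classification. Section~\ref{sec:linear} derives Theorems~\ref{th:linear} and~\ref{th:window} from three lemmas. The main one is proved in Section~\ref{sec:cost}. Section~\ref{sec:peel} proves the one specific to orderings, together with Corollary~\ref{cor:andor}. Appendix~\ref{sec:prelim} contains the remaining lemma and basic facts about trees.

\section{Sharp Thresholds for Phylogenetic CSPs}\label{sec:sharp}

We work with the Poisson instance $\calG(n,\lambda)$. It contains each tuple of distinct variables $\Pois(p)$ times, independently, where $p=\lambda n/\big(n(n-1)\cdots(n-k+1)\big)$. Its constraints are independent and uniform, and their number is $\Pois(\lambda n)$. This number has fluctuations of order $\sqrt n$, so by monotonicity the two models are interchangeable in Theorems~\ref{th:sharp} and~\ref{th:window}. Let
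\[
f(\lambda)=\Pr[\calG(n,\lambda)\text{ is unsatisfiable}].
\]
For $G=\calG(n,\lambda)$ and an independent uniform constraint $e$, differentiating the Poisson weights gives
\begin{equation}\label{eq:russo}
f'(\lambda)=n\cdot\Pr[G\text{ is satisfiable and }G+e\text{ is not}].
\end{equation}
By symmetry, \eqref{eq:russo} also holds when $e$ is uniform among the tuples that contain a fixed variable.

We use Bourgain's theorem from the appendix of \citet{friedgut}. See \citet{fhps} for the version with general $\beta$.

\begin{theorem}[Bourgain]\label{th:bourgain}
For all $\beta,C>0$ there are $K,\gamma>0$ with the following property. Let $\mathcal A$ be an increasing family of subsets of a finite set, and let $X$ contain each element independently with probability $q=o(1)$. Suppose that $\mu(q)=\Pr[X\in\mathcal A]$ satisfies $\beta\le\mu(q)\le1-\beta$ and $q\mu'(q)\le C$. Then one of the following holds.
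\begin{enumerate}
\item With probability at least $\gamma$, the set $X$ contains a member of $\mathcal A$ of size at most $K$.
\item There is a set $B\notin\mathcal A$ with $|B|\le K$ and $\Pr[X\cup B\in\mathcal A]\ge\mu(q)+\gamma$.
\end{enumerate}
\end{theorem}

The next lemma rules out the second alternative.

\begin{lemma}\label{lem:merge}
Let $B$ be a satisfiable instance on a fixed number of variables. Suppose that $\lambda=\lambda(n)$ stays between two positive constants and that $f'(\lambda)=O(1)$. Then $\calG(n,\lambda)\cup B$ is unsatisfiable with probability at most $f(\lambda)+o(1)$.
\end{lemma}

\begin{proof}
Let $G=\calG(n,\lambda)$, let $W$ be the set of variables of $B$, and fix $w\in W$. W.h.p.\ no constraint of $G$ has two variables in $W$. In that case, renaming every variable of $W$ to $w$ gives an instance $G/W$. If a tree satisfies $G/W$, replace its leaf $w$ by a tree that satisfies $B$. The result satisfies $G\cup B$. So it suffices to bound the probability that $G/W$ is unsatisfiable.

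Let $G^\circ$ consist of the constraints of $G$ that avoid $W$. Let $e_1,e_2,\dots$ be independent and uniform among the tuples that meet $W$ exactly in $w$. Then $G/W$ is distributed as $G^\circ+e_1+\dots+e_D$, where $D$ is an independent Poisson variable with bounded mean. Let $a_j$ be the probability that $G^\circ+e_1+\dots+e_{j-1}$ is satisfiable and becomes unsatisfiable when $e_j$ is added. Since $G^\circ\subseteq G$,
\begin{equation}\label{eq:merge}
\Pr[G/W\text{ is unsatisfiable}]\le f(\lambda)+\sum_{j\ge1}\Pr[D\ge j]\,a_j.
\end{equation}

Now apply~\eqref{eq:russo} with $e$ uniform among the tuples containing $w$. Consider the event that $w$ lies in exactly $j-1$ constraints of $G$, and that no other variable of $W$ occurs in $G+e$. Its probability is at least a constant $c_j>0$. Conditioned on this event, $(G,e)$ is distributed as $(G^\circ+e_1+\dots+e_{j-1},\,e_j)$. Hence $f'(\lambda)\ge nc_ja_j$, and $a_j\to0$ for each fixed $j$. The sum in~\eqref{eq:merge} tends to $0$ by dominated convergence.
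\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
If $R$ is trivial, a comb on all $n$ variables satisfies every instance.

Let $R$ be polarized at positions $i,j$. An instance is unsatisfiable if one constraint has $(u,v)$ in these positions and another has $(v,u)$. In $\calG(n,\lambda)$ this happens independently for each pair $\{u,v\}$, with probability $(1+o(1))\lambda^2/n^2$. Part~2 follows.

Suppose now that $R$ is neither trivial nor polarized. Choose $\lambda_n$ with $f(\lambda_n)=1/2$. By Lemma~\ref{lem:bounds}, it lies between two positive constants. If Part~3 fails, then there are $\epsilon,\beta>0$ such that, for infinitely many $n$, we have $f(\lambda_n-\epsilon)\ge\beta$ or $f(\lambda_n+\epsilon)\le1-\beta$. The mean value theorem gives a density $\lambda$ with $\beta\le f(\lambda)\le1-\beta$ and $f'(\lambda)\le1/\epsilon$. By Lemma~\ref{lem:bounds}, it also lies between two positive constants.

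Apply Theorem~\ref{th:bourgain} to the family of unsatisfiable sets of constraints, with $q=1-e^{-p}$. A first moment count shows that w.h.p.\ every connected subinstance with at most $K$ constraints has at most one cycle. Such subinstances are satisfiable by Lemma~\ref{lem:sparse}, so the first alternative fails. The second contradicts Lemma~\ref{lem:merge}.
\end{proof}

\section{Linear Unsatisfiability and the Scaling Window}\label{sec:linear}

From now on, $R$ is as in Theorem~\ref{th:linear} and $f(\lambda_n)=1/2$.

Call $A\subseteq[k]$ a \emph{left set} if $A=[k]$, or if $A$ is the leaf set of the left subtree of the root in some pattern of $R$. For an ordering predicate, the left sets are the nonempty prefixes of the allowed orders. Mark each position other than $i$ independently with probability $x$. Let $h_i(x)$ be the probability that some left set contains $i$ and has all its other positions marked. Define
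\begin{equation}\label{eq:pull}
\lleft=\inf_{0<x<1}\frac{-\ln x}{\sum_{i=1}^k(1-h_i(x))}.
\end{equation}
Define \emph{right sets} and $\lright$ symmetrically, and let $\lpull=\min(\lleft,\lright)$. For a detachable predicate all $h_i$ equal $1$, and $\lpull=\infty$. For \textsc{Betweenness}, the denominator is $(1-x)^2$ and $\lpull\approx2.4554$.

Our main estimate holds at densities below $\lpull$. The first lemma shows that for orderings no other densities matter.

\begin{lemma}\label{lem:peel}
Let $R$ be an ordering predicate and $\lambda>\lpull$. There is $c>0$ such that, for large $n$, the instance $\calI(n,\lambda n)$ is satisfiable with probability at most $e^{-cn}$.
\end{lemma}

Declare $M$ of the variables, $z_1,\dots,z_M$, to be \emph{late} and the others to be \emph{early}. Let $H$ consist of the constraints of $\calG(n,\lambda)$ that have at most one late variable. For $0\le u\le M$, let $H_u$ be the part of $H$ that avoids $z_{u+1},\dots,z_M$. An instance is \emph{$j$-satisfiable} if it becomes satisfiable after deleting at most $j$ constraints. The \emph{lifetime} of $H$ with $j$ deletions is
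\[
F_j(H)=\big|\{u\in\{0,\dots,M\}: H_u\text{ is $j$-satisfiable}\}\big|.
\]

\begin{lemma}[Cost of one constraint]\label{lem:cost}
Let $0<\lambda_0\le\Lambda<\lpull$. There are $\delta,C>0$ such that the following holds for all large $n$, all $\lambda\in[\lambda_0,\Lambda]$, and all $M\le\delta n$. For every $j\ge0$, every $t\ge2$, and every tuple $e$ with at most one late variable,
\[
\Pr[F_j(H)-F_j(H+e)>t]\le\frac{C\log^6t}{t^2}.
\]
\end{lemma}

The last lemma restores the late variables at a small price in density.

\begin{lemma}\label{lem:size}
For every $\Lambda$ there is $C_0$ such that, if $\lambda\le\Lambda$, $M\le n/2$, and $M\to\infty$, then
\[
f\big(\lambda e^{-C_0M/n}\big)\le\Pr[H_0\text{ is unsatisfiable}]+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:linear}]
We first show that $\E\viol(\calG(n,\lambda_n+\epsilon))=\Omega(n)$. If not, pass to a subsequence on which this expectation is $o(n)$ and $\lambda_n$ converges to some $\lambda_\infty$. Then $\E\viol(\calG(n,\lambda'))=o(n)$ for $\lambda'=\lambda_\infty+3\epsilon/4$.

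We must have $\lambda'\le\lpull$. This is clear if $R$ is detachable. For an ordering predicate it follows from Lemma~\ref{lem:peel} and a union bound over the $e^{o(n)}$ ways of deleting $o(n)$ constraints. So Lemma~\ref{lem:cost} applies at density $\lambda=\lambda_\infty+2\epsilon/3$. Take $M=\lfloor\delta n\rfloor$, with $\delta$ small enough for that lemma and such that $\lambda e^{-C_0\delta}>\lambda_\infty+\epsilon/2$. There is $r=o(n)$ such that $\calG(n,\lambda)$ is $r$-satisfiable w.h.p. Thus $F_r(H)=M+1$ w.h.p.

We now bound what each deletion gains. Suppose that $F_j(H)>F_{j-1}(H)$. At time $F_j(H)-1$, some set $D$ of exactly $j$ deletions makes the instance satisfiable. Every $e\in D$ has $F_{j-1}(H-e)\ge F_j(H)$. Therefore
\[
j\,\big(F_j(H)-F_{j-1}(H)\big)^{3/2}\le\sum_{e\in H}\big(F_{j-1}(H-e)-F_{j-1}(H)\big)^{3/2}.
\]
By the Mecke formula \citep{lp}, the right side has expectation
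\[
p\sum_e\E\big(F_{j-1}(H)-F_{j-1}(H+e)\big)^{3/2},
\]
where the sum runs over the tuples with at most one late variable. By Lemma~\ref{lem:cost} this is $O(n)$, uniformly in $j$. Jensen's inequality now gives
\[
\E[F_r(H)-F_0(H)]\le\sum_{j=1}^rO\big((n/j)^{2/3}\big)=O(n^{2/3}r^{1/3})=o(n).
\]
Hence $F_0(H)\ge1$ w.h.p., which means that $H_0$ is satisfiable w.h.p. By Lemma~\ref{lem:size}, so is $\calG(n,\lambda_\infty+\epsilon/2)$. This contradicts Theorem~\ref{th:sharp}.

Finally, adding or replacing one constraint changes $\viol$ by at most $1$. So the expectations in the two models differ by $O(\sqrt n)$, and the bounded differences inequality gives the exponential bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:window}]
We first check that $\limsup\lambda_n<\lpull$. Only \textsc{Betweenness} needs an argument. Cut a satisfying order into two halves. No constraint has $b$ in one half and both $a$ and $c$ in the other. There are at most $2^n$ ways to halve the variables, and a random constraint violates this condition with probability $1/4+o(1)$. So $\limsup\lambda_n\le\ln2/\ln(4/3)<2.41<\lpull$.

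Let $M=\lceil\sqrt n\log^4n\rceil$ and $\lambda=\lambda_n+o(1)$. The Poincar\'e inequality for Poisson processes \citep{lp} and Lemma~\ref{lem:cost} give
\[
\Var F_0(H)\le p\sum_e\E\big(F_0(H)-F_0(H+e)\big)^2=O(n\log^7n)=o(M^2).
\]
Consequently $\Pr[F_0(H)=0]\cdot\Pr[F_0(H)=M+1]=o(1)$. The first factor is the probability that $H_0$ is unsatisfiable, and the second is at least $1-f(\lambda)$. By Lemma~\ref{lem:size},
\[
f\big(\lambda e^{-C_0M/n}\big)\cdot\big(1-f(\lambda)\big)=o(1).
\]
Taking $\lambda=\lambda_n$ shows that $f(\lambda_ne^{-C_0M/n})\to0$. Taking $\lambda=\lambda_ne^{C_0M/n}$ shows that $f(\lambda_ne^{C_0M/n})\to1$.
\end{proof}

\section{The Cost of One Constraint}\label{sec:cost}

This section proves Lemma~\ref{lem:cost}. A \emph{star} is a set of constraints through a common variable, its \emph{center}, which occurs nowhere else. The late variables bring independent random stars. We show that $e$ and its neighborhood can be replaced by a few random stars, and that the neighborhood of any one variable of $e$ may be left as it is. For $e$ to be costly, all of these replacements must be costly together. We begin by bounding the cost of random stars.

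\subsection{Random Blocks}

Let $\xi=(\xi_1,\xi_2,\dots)$ be i.i.d.\ random objects. A \emph{rule} is a property $\mathcal P(u,X)$ of a time $u\in\{0,\dots,M\}$ and a finite multiset $X$ of objects, which is preserved when $u$ decreases or objects are removed. We say that $X$ is \emph{alive} at time $u$ if $\mathcal P(u,X\cup\{\xi_1,\dots,\xi_u\})$ holds, and \emph{dead} otherwise. Let $\tau(X)$ be the number of times at which $X$ is alive, and let $\Delta(X)=\tau(\varnothing)-\tau(X)$. A \emph{block} is a fixed number of further independent copies of $\xi_1$.

\begin{lemma}\label{lem:blocks}
Let $U$ and $U'$ be independent blocks of at most $b$ objects each. Let $t$ be an integer with $N=\lfloor t/b\rfloor\ge2$, and put $a=2\ln N/N$. For every rule:
\begin{enumerate}
\item With probability at least $1-N^{-2}$ over $\xi$, we have $\Pr[\Delta(U)>t\mid\xi]\le a$.
\item $\Pr[\Delta(U)\le t,\ \Delta(U')\le t,\ \Delta(U\cup U')>2t]=O(N^{-2}\log^2N)$, with an absolute implied constant.
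\end{enumerate}
\end{lemma}

\begin{proof}
Fix a multiset $X$. Let $d_u(X)$ be the probability, given $\xi_1,\dots,\xi_u$, that $X\cup U$ is dead at time $u$. We claim that
\begin{equation}\label{eq:stop}
\Pr\big[\exists u:\ d_u(X)>a\text{ and $X$ is alive at time }u+t\big]\le(1-a)^N\le N^{-2}.
\end{equation}
Let $\sigma$ be the first time with $d_\sigma(X)>a$. This is a stopping time, and the $t$ objects after it contain $N$ independent copies of $U$. Each of them kills $X$ with probability more than $a$, which proves~\eqref{eq:stop}.

If $\Delta(U)>t$, then $U$ is dead at time $u=\tau(\varnothing)-t-1$, whereas $\varnothing$ is alive at time $u+t$. So Part~1 follows from~\eqref{eq:stop} with $X=\varnothing$.

For Part~2, define $d'_u$ like $d_u$, with $U'$ in place of $U$. Call the pair $(U,U')$ \emph{critical} at time $u$ if $U\cup U'$ is dead at that time, $d'_u(U)\le a$, and $d_u(U')\le a$. Let $q_u$ be the probability of this given $\xi_1,\dots,\xi_u$. Put $u^*=\tau(\varnothing)-2t-1$, and set $q_{u^*}=0$ if $u^*<0$. On the event in Part~2, the union $U\cup U'$ is dead at time $u^*$, while $U$ and $U'$ are both alive at time $u^*+t$. By~\eqref{eq:stop}, the event has probability at most $2N^{-2}+\E q_{u^*}$.

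Fix $q>0$ and let $\sigma$ be the first time with $q_\sigma>q$. The next $2t$ objects contain $N$ copies of $U$ and $N$ copies of $U'$, all independent. Let $Y$ count the pairs of copies that are critical at time $\sigma$. Given the history up to $\sigma$, we have $\E Y=N^2q_\sigma$. Two pairs that share a block are both critical with probability at most $aq_\sigma$, so $\Var Y\le(1+2Na)\,\E Y$. If $q_{u^*}>q$, then $\sigma\le u^*$ and $\varnothing$ is alive at time $\sigma+2t$, which forces $Y=0$. By Chebyshev's inequality,
\[
\Pr[q_{u^*}>q]\le\min\Big(1,\frac{1+4\ln N}{N^2q}\Big).
\]
Integrating over $q\in[0,1]$ gives $\E q_{u^*}=O(N^{-2}\log^2N)$.
\end{proof}

\subsection{Pulling a Variable}

Consider a rooted hypertree of constraints and a depth $\rho$. The root has depth $0$, and the other variables of a child constraint are one level below its parent variable. Variables at depth $\rho$ are not \emph{left-pullable}. A variable $v$ at a smaller depth is left-pullable if each of its child constraints has a left set that contains the position of $v$ and whose other positions hold left-pullable variables. \emph{Right-pullable} is defined symmetrically.

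If the root is left-pullable, following these choices downward gives a \emph{pulled set}. It contains the root, has depth less than $\rho$, and meets every constraint in a left set or not at all.

In the \emph{Poisson hypertree} of density $\lambda$, each variable occupies each position in $\Pois(\lambda)$ child constraints. Its root is left-pullable with probability $x_\rho$, where
\begin{equation}\label{eq:rec}
x_0=0,\qquad x_{\rho+1}=\exp\Big(-\lambda\sum_i\big(1-h_i(x_\rho)\big)\Big).
\end{equation}
If $\lambda<\lleft$, this increasing map lies above the diagonal on $[0,1)$, so $x_\rho\to1$.

No position $l\ne i$ belongs to all left sets containing $i$. For a detachable predicate this is because $\{i\}$ is a left set. For an ordering predicate it is because $R$ is not polarized. The event defining $h_i$ can therefore fail only if at least two positions are unmarked. Hence $1-h_i(x)=O((1-x)^2)$ and $1-x_{\rho+1}=O((1-x_\rho)^2)$. So $1-x_\rho$ decays doubly exponentially in $\rho$. The same holds on the right if $\lambda<\lright$.

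\paragraph{The Exploration.} Fix $e=(v_1,\dots,v_k)$ and two constants $\rho,L$. To \emph{open} a variable is to reveal, in random order, its constraints in $H$ that have not been revealed yet. To explore a \emph{ball} from a root, we open the root and then all its descendants down to depth $\rho$. The constraints revealed from depth $\rho$ are \emph{outer}, and their variables at depth $\rho+1$ form the \emph{frontier}. The ball is \emph{good} if
\begin{itemize}
\item its root is both left-pullable and right-pullable,
\item it has at most $L$ outer constraints, and
\item all its frontier variables are early.
\end{itemize}
Otherwise it is \emph{bad}. We start with the roots $v_1,\dots,v_k$. Every frontier variable of a bad ball becomes a new root. The frontier variables of good balls stay unopened, and we call them \emph{free ends}.

A \emph{collision} is an occurrence of a previously seen variable in a newly revealed constraint, other than the variable being opened. If there are no collisions, the exploration produces disjoint hypertrees $T_1,\dots,T_k$ rooted at $v_1,\dots,v_k$. At the first collision, we finish opening the current variable and let $Q$ consist of $e$ and all constraints revealed so far. We then discard the existing balls and restart, taking as roots all variables that have been seen but not opened. At a second collision we give up.

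\begin{lemma}\label{lem:explore}
The constants $\rho,L,\delta$ can be chosen so that the number of seen variables exceeds $s$ with probability $O(e^{-cs})$, for some $c>0$. The probability of a collision is then $O(1/n)$, and that of two collisions is $O(1/n^2)$.
\end{lemma}

\begin{proof}
Fix $\bar\lambda\in(\Lambda,\lpull)$. Consider the Poisson hypertree of density $\bar\lambda$ in which each non-root variable is late with probability $\delta$. For small $\delta$, each new ball is stochastically contained in a ball of this hypertree, given the past and apart from colliding constraints. Adding constraints can only enlarge the frontier and cannot make a bad ball good.

Let $Y$ be the frontier size in the dominating ball, so that $\E Y^2\le C^\rho$. The expected number of new roots produced by a ball is at most
\[
\E[Y\mathbf 1_{\mathrm{bad}}]\le C^{\rho/2}\Pr[\mathrm{bad}]^{1/2}.
\]
The probability that the root is not pullable decays doubly exponentially in $\rho$. So we can make this bound less than $1/2$ by choosing $\rho$ large, then $L$ large, and then $\delta$ small.

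The balls are thus dominated by a subcritical branching process. Their sizes have finite exponential moments, so the total size has an exponential tail. A restart attaches a fresh process to each of at most that many roots, which preserves the exponential tail.

Suppose that $s$ variables have been seen. Opening one more causes a collision with probability $O(s/n)$, and two collisions with probability $O(s^2/n^2)$. The last two claims follow because all moments of the total size are bounded.
\end{proof}

\subsection{Replacing the Neighborhood by Stars}

Each good ball defines a star: take its outer constraints and rename their depth-$\rho$ variables to one new center. Let $U$ be the set of these stars. When there are no collisions, let $U_i$ be those coming from $T_i$, and let $U_{-i}=U\setminus U_i$. Let $S_u$ be the set of constraints of $H_u$ with no opened variable, and let $T_{i,u}=T_i\cap H_u$.

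\begin{lemma}\label{lem:replace}
The instance $H_u+e$ is $j$-satisfiable in each of the following cases.
\begin{enumerate}
\item There is at most one collision, and $S_u\cup U$ is $j$-satisfiable.
\item There is no collision, and $S_u\cup T_{i,u}\cup U_{-i}$ is $j$-satisfiable for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be a tree witnessing the assumption. Insert any missing variables and centers as leaves in arbitrary places. Choose a leaf $w$ as follows. In Case~1, $w$ is a new leaf. In Case~2, $w=v_i$, and the variables of $T_i$ stay where they are. We assign every other opened variable to $w$ or to a center.

The variables of $e$, of $Q$ if it exists, and all opened variables of bad balls go to $w$. Consider a good ball with center $z$. If $w$ is to the left of $z$ in $\mathcal T$, take a pulled set for the left side, and otherwise one for the right side. The pulled set goes to $w$, and the other opened variables of the ball go to $z$. These assignments agree with one another, because every root goes to $w$.

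We now replace $w$ and each center by a tree on the variables assigned to it. A constraint with at most one variable in each of these trees keeps the pattern it has in $\mathcal T$. This covers $S_u$, the constraints of $T_{i,u}$ in Case~2, and the outer constraints of good balls, which take the patterns of their copies in the stars. So at most $j$ of these constraints are violated.

Every remaining constraint either lies entirely at one leaf of $\mathcal T$, or is split between $w$ and a center $z$. If it is split and $w$ is to the left of $z$, then its part at $w$ is a left set. If $w$ is to the right of $z$, that part is a right set. In every case the constraint can be satisfied by prescribing one subtree on each of its parts.

These prescriptions are compatible. Start with a tree that satisfies $e$, or one that satisfies $Q$ if there was a collision. The latter exists by Lemma~\ref{lem:sparse}, since $Q$ has exactly one cycle. Then add the remaining constraints in the order in which they were revealed. Each shares at most one variable with its predecessors, so Lemma~\ref{lem:amalgam} applies at $w$ and at every center.
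\end{proof}

\subsection{Proof of Lemma~\ref{lem:cost}}

We may assume that $t$ is large and $t\le n$. Let $s=\lceil\log^2t\rceil$. By Lemma~\ref{lem:explore}, the exploration sees at most $s$ variables and has at most one collision, except with probability $O(t^{-2})$. Condition on such an exploration, including the names of the opened variables but not those of the free ends.

\paragraph{The Conditional Distribution.} The constraints with no opened variable keep their independent Poisson distributions. Condition also on those that have only early variables. Free ends are early, so every late variable that was seen has been opened. The unopened late variables therefore bring i.i.d.\ stars $\xi_1,\xi_2,\dots$ on the unopened early variables.

The free ends are distinct, uniformly random, unopened early variables, independent of $\xi$. At the cost of a factor $2$ in probability, we may instead choose the free ends of different constraints independently.

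Up to the names of variables, the star $\xi_1$ contains any prescribed star of at most $L$ constraints with probability at least a constant $c_1>0$. Let $b=\lceil2s/c_1\rceil$. By a Chernoff bound, a block of $b$ stars contains any prescribed list of at most $s$ such stars, except with probability $O(t^{-2})$. Names are uniform in both, so we can couple each $U_i$ with a block $\bU_i$ of $b$ stars that contains it, outside this exceptional event. The pairs $(T_i,\bU_i)$ are independent of each other and of $\xi$. If there was a collision, we couple $U$ with a single block $\bU$ in the same way.

Remove from the time axis the at most $s$ steps at which an opened late variable arrives. Rule $0$ declares a set $X$ of stars alive at time $u$ if $S_u\cup X$ is $j$-satisfiable. For $i\in[k]$, rule $i$ does so if $S_u\cup T_{i,u}\cup X$ is $j$-satisfiable. Write $\Delta_0$ and $\Delta_i$ for the corresponding costs. Let $t_0=\lfloor(t-s)/2^k\rfloor$ and $N=\lfloor t_0/(kb)\rfloor$, so that $N=\Theta(t/\log^2t)$.

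If $F_j(H)-F_j(H+e)>t$, then at more than $t-s$ of the remaining times, $H_u$ is $j$-satisfiable and $H_u+e$ is not. At those times $\varnothing$ is alive under every rule, while the sets of stars in Lemma~\ref{lem:replace} are dead.

\paragraph{One Collision.} In this case $\Delta_0(\bU)>t_0$. By Part~1 of Lemma~\ref{lem:blocks}, this has probability $O(N^{-1}\log N)$. A collision has probability $O(1/n)=O(1/t)$, so the contribution is $O(t^{-2}\log^3t)$.

\paragraph{No Collision.} Write $\bU_{-i}=\bigcup_{l\ne i}\bU_l$. In this case
\[
\Delta_0(\bU_1\cup\dots\cup\bU_k)>2^kt_0
\qquad\text{and}\qquad
\Delta_i(\bU_{-i})>t_0\quad\text{for every }i.
\]

Suppose first that $\Delta_0(\bU_i)>t_0$ for some $i$. This event is determined by $(\bU_i,\xi)$ and has probability $O(N^{-1}\log N)$. Now condition on $(T_i,\bU_i)$. This fixes rule $i$, and $\bU_{-i}$ is still an independent block. By Part~1 of Lemma~\ref{lem:blocks}, outside an event of probability $O(N^{-2})$,
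\[
\Pr[\Delta_i(\bU_{-i})>t_0\mid T_i,\bU_i,\xi]=O(N^{-1}\log N).
\]
So the two events occur together with probability $O(N^{-2}\log^2N)$.

Suppose instead that $\Delta_0(\bU_i)\le t_0$ for all $i$. Let $l$ be the least index with $\Delta_0(\bU_1\cup\dots\cup\bU_l)>2^{l-1}t_0$. Then $l\ge2$. The blocks $\bU_1\cup\dots\cup\bU_{l-1}$ and $\bU_l$ each cost at most $2^{l-2}t_0$, and their union costs more than twice that. By Part~2 of Lemma~\ref{lem:blocks}, this has probability $O(N^{-2}\log^2N)$.

Summing over $i$ and $l$ gives $O(N^{-2}\log^2N)=O(t^{-2}\log^6t)$. \qed

\section{Upper Bound and Exact Thresholds for Ordering CSPs}\label{sec:peel}

We reveal the instance in an order suggested by a peeling algorithm, as is done for cores of random graphs \citep{molloy,jl}.

\begin{proof}[Proof of Lemma~\ref{lem:peel}]
By symmetry, assume that $\lambda>\lleft$. Fix $x\in(0,1)$ such that
\begin{equation}\label{eq:gap}
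\lambda\sum_ih_i(x)<\lambda k+\ln x.
\end{equation}
We fill the $km$ \emph{slots} (pairs of a constraint and a position) with independent uniform variables, where $m=\lambda n$. With probability bounded away from $0$, no constraint repeats a variable. It is therefore enough to bound the probability that there are no such repeats and the instance is satisfiable.

Let $w_1,\dots,w_{km}$ be independent uniform variables. At step $l$ we choose an empty slot and put $w_l$ in it. A variable is \emph{finished} at step $l$ if it does not occur among $w_l,\dots,w_{km}$. A slot is \emph{ready} if, in some allowed order of its constraint, all earlier slots already hold finished variables. We choose the first ready empty slot if there is one, and otherwise the first empty slot. Given the multiset of the $w_l$, the choice at step $l$ depends only on $w_1,\dots,w_{l-1}$. So the resulting filling is uniform.

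If the resulting instance is satisfiable, then every chosen slot is ready. Indeed, at any step, take the first unfinished variable in a satisfying order. It belongs in some empty slot, and its predecessors in that constraint are finished.

Let $J=km-\lceil n\ln(1/x)\rceil$. Let $Z$ be the set of variables that do not occur among $w_{J+1},\dots,w_{km}$. Every variable that is finished at one of the first $J$ steps lies in $Z$. \emph{Mark} step $l\le J$, and the slot it fills, if $w_l\in Z$. By the bounded differences inequality, the number $K$ of marked steps makes $K/J$ arbitrarily close to $x$, except with exponentially small probability.

Condition on $w_{J+1},\dots,w_{km}$ and on the subsequence of $w_1,\dots,w_J$ that lies in $Z$. The marked steps then form a uniform $K$-subset of $[J]$, and the slot chosen at each step is a function of the earlier marks. Replace these marks by independent ones of probability $K/J$, extending the choice of slots arbitrarily when there are more than $K$ marks. Independent marks number exactly $K$ with probability at least $1/(J+1)$, so this costs a factor of at most $J+1$.

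Each step reads the mark of a new slot. We may therefore assume that all $km$ slots were marked independently in advance. If the first $J$ chosen slots are ready, then at least $J$ slots have all their predecessors marked in some allowed order. The number of such slots is a sum of $m$ independent bounded terms, with mean $m\sum_ih_i(K/J)$. By~\eqref{eq:gap}, this mean is $J-\Omega(n)$. Hoeffding's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:andor}]
Lemma~\ref{lem:peel} gives $\limsup\lambda_n\le\lleft$. Now let $\lambda<\lleft$ and build an order greedily. We append a variable $v$ whenever each constraint containing $v$ has an allowed order in which all predecessors of $v$ have already been appended. A clause asks only that some variable from a given set come earlier. So every constraint whose variables are all appended is satisfied.

Suppose that the depth-$\rho$ neighborhood of $v$ is a hypertree in which $v$ is left-pullable, with pulled set $P$. As in Lemma~\ref{lem:replace}, this hypertree has a satisfying order that begins with $P$. The first variable of $P$ in this order that is never appended would be eligible at the end of the process. So all of $P$ is appended, including $v$.

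The neighborhood of a random variable converges in distribution to the Poisson hypertree, and $x_\rho\to1$ by~\eqref{eq:rec}. Hence $\E\viol(\calG(n,\lambda))=o(n)$. Theorem~\ref{th:linear} gives $\liminf\lambda_n\ge\lambda$.
\end{proof}

For example, the predicate $x_1>\min(x_2,x_3)$ has threshold $\min_{0<x<1}-\ln x/(1-x)^2\approx2.4554$. This is exactly twice the threshold that \citet{aclm} found for triplets.

\appendix
\section{Preliminaries}\label{sec:prelim}

\subsection{Combining Trees}

\begin{lemma}\label{lem:amalgam}
If two trees $T$ and $P$ induce the same tree on their common leaves, then some tree induces both $T$ and $P$.
\end{lemma}

\begin{proof}
Add the missing leaves of $P$ to $T$ one at a time. Let $X$ be the current set of common leaves and $x$ the next leaf. If $X$ is empty, attach $x$ anywhere. Otherwise, let $X'\subseteq X$ be the leaf set of the sibling of $x$ in $P|(X\cup\{x\})$. In $T$, make $x$ a sibling of the least common ancestor of $X'$, on the same side as in $P$. The two trees now agree on $X\cup\{x\}$.
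\end{proof}

A connected instance with $m$ constraints has \emph{at most one cycle} if it has at least $(k-1)m$ variables.

\begin{lemma}\label{lem:sparse}
If $R$ is not polarized, then every instance whose components have at most one cycle is satisfiable.
\end{lemma}

\begin{proof}
List the constraints of a component so that each one after the first meets the earlier ones. By counting variables, each meets them in at most two variables. A tree on two leaves is determined by their order, and $R$ allows both orders for any two positions. So Lemma~\ref{lem:amalgam} lets us satisfy the constraints one after another.
\end{proof}

\subsection{The Threshold Has Linear Order}

\begin{lemma}\label{lem:bounds}
If $R$ is neither trivial nor polarized, then $f(c)\to0$ and $f(C)\to1$ for some constants $c,C>0$.
\end{lemma}

\begin{proof}
For $c<1/(k(k-1))$, w.h.p.\ every component of $\calG(n,c)$ has at most one cycle \citep{sps}. The first claim follows from Lemma~\ref{lem:sparse}.

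For the second, take any tree on $n$ leaves. Starting from a subtree with $s$ leaves, repeatedly move to the larger child until at most $2s/3$ leaves remain. The new subtree has more than $s/3$ leaves. At least $s/6$ of the leaves left behind lie on the same side of it, and we record these as one set. Repeat this $2k$ times, starting from the whole tree.

Choose $k-1$ recorded sets that lie on the same side, together with the final subtree. These are $k$ disjoint sets of size at least $\alpha n$, where $\alpha=3^{-2k}/6$. All their transversals induce the same left or right comb. Since $R$ is not trivial, some labeling of this comb is not in $R$. So the sets can be listed as $B_1,\dots,B_k$ in such a way that the tree violates every tuple in $B_1\times\dots\times B_k$.

There are at most $(k+1)^n$ choices of $(B_1,\dots,B_k)$. The instance $\calG(n,C)$ avoids a given product with probability at most $e^{-C\alpha^kn}$. A union bound proves the claim for $C>\alpha^{-k}\ln(k+1)$.
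\end{proof}

\subsection{Proof of Lemma~\ref{lem:size}}

Let $g_N(y)$ be the probability that the Poisson instance on $N$ variables, with intensity $e^y$ per tuple, is unsatisfiable. Put $y_0=\ln p$. We must show that $g_n(y_0-C_0M/n)\le g_{n-M}(y_0)+o(1)$.

Let $n/2\le N\le n$ and $y\le y_0$. The degree $D$ of a variable is Poisson with mean $\mu\le k\Lambda$. Start from the instance on $N-1$ variables, and add independent uniform constraints through the $N$-th variable one at a time. Let $a_l$ be the probability that the $l$-th of them is the first to cause unsatisfiability. As in~\eqref{eq:russo} and~\eqref{eq:merge},
\[
g_N-g_{N-1}=\sum_{l\ge1}\Pr[D\ge l]\,a_l,
\qquad
g_N'=\frac{N\mu}{k}\sum_{l\ge1}\Pr[D=l-1]\,a_l.
\]
Since $\Pr[D\ge l]\le\mu e^\mu\Pr[D=l-1]$, we get $g_N-\theta g_N'\le g_{N-1}$ on $(-\infty,y_0]$, where $\theta=2ke^{k\Lambda}/n$.

Let $\bar g_N$ equal $g_N$ on $(-\infty,y_0]$ and $1$ elsewhere. Multiply the last inequality by $e^{-y/\theta}$ and integrate up to $y_0$. This gives
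\[
\bar g_N(y)\le\E\,\bar g_{N-1}(y+\theta E),
\]
where $E$ is a standard exponential variable. Iterating $M$ times, with independent copies $E_1,\dots,E_M$, yields
\[
g_n(y_0-2\theta M)\le g_{n-M}(y_0)+\Pr[E_1+\dots+E_M>2M].
\]
The last term is $o(1)$, so the lemma holds with $C_0=4ke^{k\Lambda}$. \qed

\end{document}
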